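\documentclass[fleqn,12pt]{article}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,height=25cm,hmargin={2cm,2cm}]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tc}{\mathsf{t}}
\newcommand{\rc}{\mathsf{r}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Complete Hong-Ou-Mandel-type Effect in Repulsive Condensates:
The case of Wide Dark-bright Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Hong-Ou-Mandel experiment, two identical photons meet at a
balanced beam splitter and leave it together. Simulations by Sun,
Kevrekidis and Kr\"uger found a partial classical counterpart for two
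slightly different dark-bright solitons meeting at an impurity: over
$90\%$ of the bright mass, but only about $60\%$ of the dark mass,
left on one side. We prove explicit formulas for both output fractions
in the limit of wide solitons, with errors that are uniform in the
launch distance. They show that an arbitrarily small mismatch of widths
or speeds can send a fraction of the bright mass tending to one into a
single port. The dark fraction then tends to $1-v/(2c)$, where $v$ is
the soliton speed and $c$ the speed of sound, and this value is optimal
in the limit considered. For slow solitons the effect is therefore as
close to complete as desired in \emph{both} components.
\end{abstract}

\section{Introduction}
The Hong-Ou-Mandel (HOM) effect is the bunching of two
indistinguishable photons at the output of a 50:50 beam
splitter~\cite{HOM}. It also applies to massive bosons. An atomic
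version was proposed in~\cite{Swan}, the effect was observed with helium
atoms in~\cite{Lopes}, and the influence of interactions was examined
in~\cite{Gertjerenken}.

Solitons of Bose-Einstein condensates offer a classical wave
counterpart, in which a narrow barrier serves as the splitter. For
attractive condensates, the outcome of a collision of two bright
solitons at the barrier depends on their relative
phase~\cite{Martin,Helm}, and such recombination has been
observed~\cite{Wales}. Helm, Billam and Gardiner~\cite{Helm} derived a
sinusoidal law for it at high speed by a formal superposition argument.
Sun, Kevrekidis and Kr\"uger~\cite{Sun14} found numerically that a
mismatch of a few percent can direct nearly all the atoms to one port.
The splitting of a single fast bright soliton by a delta barrier was
established rigorously by Holmer, Marzuola and Zworski~\cite{HMZ}; see
also~\cite{Datchev}.

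Repulsive two-component condensates support dark-bright (DB)
solitons~\cite{Busch,Becker}. The scattering of one DB soliton by an
impurity has been studied experimentally, numerically and
variationally~\cite{Alvarez,Hansen,Alotaibi}. In particular,
Ref.~\cite{Hansen} observed that both components split and that sound is
emitted. The work closest to the present one is that of Sun, Kevrekidis
and Kr\"uger~\cite{Sun16}, who simulated the collision of two DB
solitons at an impurity acting on the bright component. With input
imbalances of a few percent, they obtained bright output fractions above
$0.9$ and dark fractions near $0.6$. They suggested that the dark
component responds weakly because it is topological, and they left a
quantitative theory as an open problem. We are not aware of a later
solution.

Here we solve this problem for wide DB solitons of any subsonic speed,
with the equations, initial data and observables of~\cite{Sun16}. First,
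we prove an interference law for the bright component. It has the
sinusoidal form known from~\cite{Helm}, and it holds uniformly in the
launch distance, which is what allows an arbitrarily small mismatch to
have an effect of order one. Second, we prove a law for the dark
component, which includes the emitted sound and shows that the dark
fraction can also approach one. Finally, for repulsive impurities, we
show that the bright output persists for an exponentially long time. The
longer estimates are collected in the appendix.

\section{Scattering of wide DB-soliton pairs by impurity}
We scale the background density $\mu$ to one, so that speeds are
measured in units of the sound speed $c=\sqrt\mu$, and remove a common
factor $e^{-it}$. The dark field $\psi$ and the bright field $\phi$ obey
the coupled Gross-Pitaevskii equations
\begin{equation}\label{GP}
i\psi_t=-\tfrac12\psi_{xx}+n\psi,\qquad i\phi_t=H\phi+n\phi,\qquad
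n=|\psi|^2+|\phi|^2-1,
\end{equation}
where $H=-\frac12\partial_x^2+V(x)$. The impurity $V$ is real, even and
smooth, and $V$ and each of its derivatives are $O(e^{-2|x|})$. This
includes the Gaussian $V=\frac{q}{\sqrt{2\pi}\sigma}e^{-x^2/2\sigma^2}$
with either sign of $q$.

We launch the solitons at $t=-T$, so that they meet at the impurity at
$t=0$. For $V=0$, each of the pairs $(\psi_j,\phi_j)$ given by
\begin{subequations}\label{sol}
\begin{align}
&\psi_1=\cos\alpha_1\tanh[k_1(x-v_1t)]+i\sin\alpha_1,\\
&\psi_2=\cos\alpha_2\tanh[k_2(x+v_2t)]-i\sin\alpha_2,\\
&\phi_1=A_1\sech[k_1(x-v_1t)]\,e^{i[v_1x-\omega_1(t+T)]},\\
&\phi_2=A_2\sech[k_2(x+v_2t)]\,e^{-i[v_2x+\Delta+\omega_2(t+T)]}
\end{align}
\end{subequations}
is an exact solution. Here $v_j=k_j\tan\alpha_j$,
$k_j^2+A_j^2=\cos^2\alpha_j$ and $\omega_j=(v_j^2-k_j^2)/2$, and the
corresponding value of $n$ is $n_j=-k_j^2\sech^2[k_j(x\mp v_jt)]$. As
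in~\cite{Sun16}, the initial condition is
\begin{equation}\label{IC}
\psi=\psi_1\psi_2,\qquad \phi=\phi_1+\phi_2\qquad\text{at }t=-T,
\end{equation}
with launch distances $x_j=v_jT$, and the observables are
\begin{equation}\label{obs}
E_B^-(t)=\frac{\int_{-\infty}^0|\phi|^2dx}{\int_{-\infty}^{\infty}|\phi|^2dx},
\qquad
E_D^-(t)=\frac{\int_{-\infty}^0(1-|\psi|^2)dx}
{\int_{-\infty}^{\infty}(1-|\psi|^2)dx}.
\end{equation}
The solution is global and smooth, and both denominators are finite and
conserved (Sec.~\ref{sec:error}).

Fix $V$, a speed $0<v<1$ and a number $M\ge1$. We consider small $k$ and
parameters with
\begin{equation}\label{regime}
k/M\le k_j\le Mk,\qquad |v_j-v|\le Mk,\qquad kT\ge\ln^2(1/k).
\end{equation}
The last condition says that the solitons start well away from the
impurity. There is no upper bound on $T$. All constants, including those
in $O(\cdot)$ and $\lesssim$, depend only on $V$, $v$ and $M$. We set
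$a=v/(4M)$.

The dark and bright masses of the solitons are
\begin{equation}\label{masses}
D_j=\frac{2k_j}{k_j^2+v_j^2},\qquad
B_j=\frac{2A_j^2}{k_j}=(1-k_j^2-v_j^2)D_j .
\end{equation}
Thus soliton $j$ brings the share $s_j=k_j/(k_1+k_2)$ of either mass, up
to $O(k)$.

Let $\tc$ and $\rc$ be the transmission and reflection amplitudes of $H$
at wavenumber $v$. They satisfy $|\tc|^2+|\rc|^2=1$ and
$\Re(\rc\bar\tc)=0$ (Sec.~\ref{sec:packets}), so that
$\Lambda=2i\rc\bar\tc$ is real and $|\Lambda|\le1$. Define the arrival
phase and the visibility by
\begin{subequations}
\begin{align}
&\theta=\Delta+\tfrac12\left(k_1^2-k_2^2+v_2^2-v_1^2\right)T,\label{theta}\\
&\mathcal V=\frac{k_1k_2}{k_1+k_2}\int_{-\infty}^{\infty}
\sech(k_1x)\sech(k_2x)\cos[(v_1-v_2)x]\,dx .
\end{align}
\end{subequations}
The Cauchy-Schwarz inequality gives $|\mathcal V|\le1$, and $\mathcal
V=1$ for identical solitons. Finally, put
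\begin{equation}\label{P}
P=|\rc|^2s_1+|\tc|^2s_2+\tfrac12\Lambda\mathcal V\sin\theta .
\end{equation}

\begin{theorem}
There are $k_0,\kappa,\delta>0$ such that the following holds for
$k<k_0$, all $\Delta$, and all parameters satisfying~\eqref{regime}. For
$0\le t\le t_*:=\kappa k^{-1}\ln(1/k)$,
\begin{subequations}\label{laws}
\begin{align}
&E_B^-(t)=P+O(k^\delta+e^{-akt}),\label{lawB}\\
&E_D^-(t)=(1-v)P+v\,s_2+O(k^\delta+e^{-akt}).\label{lawD}
\end{align}
\end{subequations}
At $t=t_*$ both errors are $O(k^\delta)$. If $V\ge0$, then
$E_B^-(t)=P+O(k^\delta)$ throughout $t_*\le t\le\exp(k^{-\delta})$.
\end{theorem}

Call the impurity \emph{balanced} if $|\tc|^2=1/2$, or equivalently
$\Lambda=\pm1$. For every $v$ and $\sigma$, some repulsive Gaussian is
balanced, because $|\tc|$ is continuous in $q$, equals $1$ at $q=0$, and
tends to $0$ as $q\to+\infty$.\footnote{Between the turning points the
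stationary equation is $Y''=(2V-v^2)Y$ with a nonnegative coefficient,
and the norm of its transfer matrix diverges with $q$. Outside them
$\int V$ stays bounded, so the outer transfer matrices and their inverses
stay bounded. Hence the total transfer matrix, whose norm is comparable
to $1/|\tc|$, diverges.}

\begin{corollary}
Let the impurity be balanced, and take $\Delta=0$, $k_1=k$, $v_1=v$ and
$T=\pi/(\epsilon k^2)$, where $0<\epsilon\le1/2$. Mismatch either the
widths or the speeds:
\[
k_2^2=(1-\Lambda\epsilon)k^2,\quad v_2=v,\qquad\text{or}\qquad
k_2=k,\quad v_2^2=v^2+\Lambda\epsilon k^2 .
\]
Then, for small $k$ and uniformly in $\epsilon$, the input fractions are
$E_{B,D}^-(-T)=\frac12+O(\epsilon)$, while
\begin{equation}\label{complete}
E_B^-(t_*)=1-O(\epsilon^2+k^\delta),\qquad
E_D^-(t_*)=1-\frac v2+O(\epsilon+k^\delta).
\end{equation}
\end{corollary}

\begin{proof}
Conditions~\eqref{regime} hold with $M=2$. The input fractions follow
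from~\eqref{masses}, since the tails contribute
$O(e^{-akT})=O(\epsilon)$. In both cases $\theta=\Lambda\pi/2$, so
$P=(1+\mathcal V)/2$. The visibility is a smooth function of
$\ln(k_1/k_2)$ and $(v_1-v_2)/k_1$ with its maximum $1$ at the origin.
Hence $\mathcal V=1-O(\epsilon^2)$.
\end{proof}

Choosing first $v$, and then $k$ and $\epsilon$, small, we obtain inputs
arbitrarily close to 50:50 whose outputs are arbitrarily close to 100:0
in both components. At a given speed, \eqref{complete} is optimal within
the regime~\eqref{regime}. Indeed, for any impurity, the theorem gives,
as $k\to0$ and $s_1\to\frac12$,
\begin{equation}\label{optimal}
|E_B^-(t_*)-\tfrac12|\le|\rc\tc|+o(1),\qquad
E_D^-(t_*)-\tfrac12=(1-v)\left[E_B^-(t_*)-\tfrac12\right]+o(1).
\end{equation}

The simulations of~\cite{Sun16} have $k_j$ comparable to $v_j$, so they
lie outside our regime and the comparison can only be qualitative. For a
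narrow Gaussian, the delta-barrier amplitudes $\tc=iv/(iv-q)$ and
$\rc=q/(iv-q)$ give $\Lambda\approx2qv/(q^2+v^2)$. For $q>0$, $\Delta=0$
and equal speeds, the first maximum of~\eqref{P} then lies near
$k_1^2-k_2^2=\pi v/x_1$. It moves towards $k_2/k_1=1$ as $x_1$ grows,
which is the trend reported there. For their values $q=1$, $v=0.5$ and
$\mu=2$ (in their units), \eqref{optimal} gives peak fractions $0.9$ and
$0.76$. The first is close to the simulated value and the second exceeds
it.

The proof rests on an approximation of the full solution. Write
$m=|\psi|^2-1$ and $u=\partial_x\arg\psi$, and let $m_j,u_j$ be the same
quantities for $\psi_j$. Define the outgoing waves and the piecewise
profile
\begin{subequations}\label{out}
\begin{align}
&\phi^-(x,t)=\rc\,\phi_1(-x,t)+\tc\,\phi_2(x,t),\qquad
\phi^+(x,t)=\tc\,\phi_1(x,t)+\rc\,\phi_2(-x,t),\\
&\Phi_0=\one_{x<0}\,(\phi_1+\phi^-)+\one_{x>0}\,(\phi_2+\phi^+).
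\end{align}
\end{subequations}

\begin{proposition}
There is $C_0>0$ with the following property. Let $\Gamma(t)=e^{akt/2}$
for $t\le0$ and $\Gamma(t)=e^{C_0kt}$ for $t\ge0$, and let
$\kappa=1/(8C_0)$, so that $\Gamma(t_*)=k^{-1/8}$. For small $k$ there
is a smooth function $\Phi$ such that, for $-T\le t\le t_*$,
\begin{align}
&\|\phi-\Phi\|_{H^1}+\|m-m_1-m_2\|_{H^1}+\|u-u_1-u_2\|_2
\lesssim k^{3/2}\Gamma(t),\label{p1}\\
&|\partial_x^l(\Phi-\Phi_0)|\lesssim
k^2\sum_{j,\pm}e^{-k_j|x\pm v_jt|/2}+ke^{-|x|}\qquad(l=0,1,\ x\ne0),
\label{p2}\\
&\big||\Phi|^2-|\phi_1|^2-|\phi_2|^2\big|\lesssim k^2e^{akt}
\qquad(t\le0).\label{p3}
\end{align}
\end{proposition}

This is proved in Secs.~\ref{sec:packets}--\ref{sec:error}. We now
deduce~\eqref{laws} with $\delta=\min(a\kappa,1/8)$; note that
$e^{-akt_*}=k^{a\kappa}\le k^\delta$. The last assertion of the theorem
is proved in Sec.~\ref{sec:long}.

\section{Scattering of the bright component}
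Let $0\le t\le t_*$. By~\eqref{p1} and~\eqref{p2},
$\|\phi-\Phi_0\|_2\lesssim k$. The $L^2$ norms of $\phi_1$ on $x<0$ and
of $\phi^-$ on $x>0$ are $O(k^{1/2}e^{-akt})$. The total bright mass is
$B_1+B_2+O(ke^{-akT})$, which is of order $k$. Therefore
\begin{equation}\label{b1}
E_B^-(t)=\frac{\|\phi^-(\cdot,t)\|_2^2}{B_1+B_2}+O(k^{1/2}+e^{-akt}).
\end{equation}
We have $vv_j-\omega_j=v^2/2+O(k^2)$ and $k_j(v_j-v)=O(k^2)$. Hence
$\phi_1(-x,t)$ and $\phi_2(x,t)$ move almost rigidly and with a common
phase for $|t|\le t_*$:
\begin{equation}\label{rigid}
\phi^-(x,t)=e^{iv^2t/2}\phi^-(x+vt,0)
+O\big(k^3t_*\,e^{-k|x+vt|/M}\big),
\end{equation}
and the same holds for $\phi_2$. At $t=0$, direct integration gives
\[
\|\phi^-(\cdot,0)\|_2^2=|\rc|^2B_1+|\tc|^2B_2
+2\Re\big(\rc\bar\tc e^{i\theta}\big)A_1A_2\frac{k_1+k_2}{k_1k_2}\,\mathcal V .
\]
Now $2\Re(\rc\bar\tc e^{i\theta})=\Lambda\sin\theta$ and
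$A_j=k_jv^{-1}\sqrt{1-v^2}\,[1+O(k)]$, so
\begin{equation}\label{b2}
\|\phi^-(\cdot,0)\|_2^2=(B_1+B_2)\,[P+O(k)].
\end{equation}
Equations~\eqref{b1}--\eqref{b2} prove~\eqref{lawB}.

\section{Scattering of the dark component}
The sound emitted in the collision carries a dark mass comparable to
that of the solitons, so it must be computed. By~\eqref{p1}, $\psi$ does
not vanish. With $z=m_x/[2(1+m)]$, the first of Eqs.~\eqref{GP} becomes
\begin{equation}\label{hydro}
m_t+u_x=-(mu)_x,\qquad
u_t+m_x=-\left(|\phi|^2+\tfrac12u^2-\tfrac12z^2-\tfrac12z_x\right)_x .
\end{equation}
Each free soliton satisfies the same equations. Put $\tilde
m=m-m_1-m_2$, define $\tilde u$ and $\tilde z$ in the same way, and let
$I=|\phi|^2-|\phi_1|^2-|\phi_2|^2$. Subtraction gives
\begin{equation}\label{wave}
\tilde m_t+\tilde u_x=-\partial_xQ_1,\qquad
\tilde u_t+\tilde m_x=-\partial_x\left(I+Q_2-\tfrac12\tilde z_x\right),
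\end{equation}
where $Q_{1,2}$ are the differences of the quadratic terms. The
functions $m_j,u_j,z_j$ are $O(k^2)$ and exponentially localized on
soliton $j$. Hence~\eqref{p1} yields $\|\tilde z\|_2\lesssim
k^{3/2}\Gamma$ and $\|Q_{1,2}\|_1\lesssim k^3(\Gamma+\Gamma^2)$.

Let $\zeta_0$ be a smooth step with even derivative, equal to $1$ for
$x\le-1$ and to $0$ for $x\ge1$. Fix $0\le t\le t_*$ and transport the
step along the sound rays:
\[
\zeta_\pm(x,\tau)=\zeta_0\big(k^{1/2}[x\pm(t-\tau)]\big),\qquad
-T\le\tau\le t .
\]
With primes denoting $x$ derivatives, \eqref{wave} gives
\[
\frac{d}{d\tau}\int\big[(\zeta_++\zeta_-)\tilde m+(\zeta_+-\zeta_-)\tilde u\big]dx
=\int(\zeta_+'-\zeta_-')I\,dx+O\big(k^{9/4}\Gamma+k^{7/2}\Gamma^2\big),
\]
because $\|\zeta_\pm'\|_\infty\lesssim k^{1/2}$ and
$\|\zeta_\pm''\|_2\lesssim k^{3/4}$. At $\tau=-T$ we have $\tilde u=0$
and $\|\tilde m\|_1=\|m_1m_2\|_1\lesssim k^3$. At $\tau=t$, replacing
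the smooth step by a sharp one costs $O(k^{-1/4}\|\tilde
m\|_2)=O(k^{9/8})$. Since $\int_{-T}^t\Gamma\,d\tau\lesssim k^{-9/8}$,
we obtain
\begin{equation}\label{d1}
\int_{-\infty}^0\tilde m(x,t)\,dx
=\frac12\int_{-T}^t\!\int(\zeta_+'-\zeta_-')I\,dx\,d\tau+O(k^{9/8}).
\end{equation}

Next we simplify $I$. Replacing $\phi$ by $\Phi$ changes~\eqref{d1} by
$O(k^{13/8})$, because $\||\phi|^2-|\Phi|^2\|_2\lesssim k^{5/2}\Gamma$
and $\|\zeta_\pm'\|_2\lesssim k^{1/4}$. By~\eqref{p3}, the times
$\tau<-t_*$ then contribute $O(k^{1+a\kappa})$. For $|\tau|\le t_*$,
\eqref{p2} allows us to replace $\Phi$ by $\Phi_0$ at a cost of
$O(k^{5/2})$ per unit time. The cross terms $\bar\phi_1\phi^-$ and
$\bar\phi_2\phi^+$ in $|\Phi_0|^2$ equal $e^{\mp2ivx}$ times an
amplitude of size $O(k^2)$ with derivative $O(k^3)$. One integration by
parts on the relevant half-line shows that they also contribute
$O(k^{5/2})$ per unit time. What remains of $I$ is
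\[
I_0=\one_{x<0}\left(|\phi^-|^2-|\phi_2|^2\right)
+\one_{x>0}\left(|\phi^+|^2-|\phi_1|^2\right).
\]
This function is odd in $x$, since
$|\phi^+(x)|^2+|\phi^-(-x)|^2=|\phi_1(x)|^2+|\phi_2(-x)|^2$. Thus
$\frac12\int(\zeta_+'-\zeta_-')I_0\,dx=\int\zeta_+'I_0\,dx$.

Let $G(x)=|\phi^-(x,0)|^2-|\phi_2(x,0)|^2$. It satisfies
$|G|\lesssim k^2e^{-2k|x|/M}$ and $|G'|\lesssim k^3$. By~\eqref{rigid},
$I_0=G(x+v\tau)+O(k^4t_*)$ for $x<0$. For $-t_*\le\tau\le t-k^{-1/2}$,
the function $\zeta_+'$ has integral $-1$ and is supported in $x\le0$,
within $k^{-1/2}$ of $x=\tau-t$. Hence
\[
\int\zeta_+'I_0\,dx=-G\big((1+v)\tau-t\big)+O(k^{5/2}).
\]
On the last interval, of length $k^{-1/2}$, both sides are $O(k^2)$.
Integrating in $\tau$ and using~\eqref{b2} to evaluate $\int G\,dx$, we
find
\begin{equation}\label{d2}
-\int_{-\infty}^0\tilde m(x,t)\,dx
=\frac{(B_1+B_2)(P-s_2)}{1+v}+O\big(k^{1+\delta}+ke^{-akt}\big).
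\end{equation}
Finally, $-\int_{-\infty}^0(m_1+m_2)dx=D_2+O(ke^{-akt})$, the total dark
mass is $D_1+D_2+O(k^3)$, and $(B_1+B_2)/(D_1+D_2)=1-v^2+O(k)$. It
follows that
\[
E_D^-(t)=s_2+(1-v)(P-s_2)+O(k^\delta+e^{-akt}),
\]
which is~\eqref{lawD}.

The factor $1-v$ has a simple interpretation. A wide soliton of dark
mass $D$ carries a phase slip of size $vD$, whose sign depends on its
direction of motion. The total phase slip is conserved. When the
collision reverses the motion of a net dark mass $D$, two sound pulses
must make up the change $2vD$, and they carry a dark mass $vD$ back
across the impurity. (For similar pulses from one-component dark
solitons, see~\cite{Bilas}.) Thus the phase slip does weaken the dark
response, as suggested in~\cite{Sun16}, but only by the relative amount
$v$.

\section{Conclusions and Future Challenges}
We have determined the output of the HOM-type experiment with wide DB
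solitons. A small mismatch accumulates into the phase~\eqref{theta}
during the approach, and the impurity converts this phase into the
bright imbalance~\eqref{P}. For nearly symmetric input, the dark
imbalance is smaller by the factor $1-v/c$. A balanced impurity can
therefore produce an asymptotically complete effect in the bright
component at any subsonic speed, and in both components at low speed.

Several questions remain. The theorem is asymptotic: we have not
computed $k_0$ or optimized $\delta$, and the corrections needed when
$k$ is comparable to $v$ are unknown. The dark law is proved only until
the outgoing waves have separated by a distance of order $\ln(1/k)$
soliton widths. A smaller mismatch requires a proportionally longer
approach, over which fluctuations beyond the mean-field description may
matter. The one-component dark solitons and the ring solitons
of~\cite{Sun16} are not covered here.

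\section{Appendix}
Let $\mathfrak e(t)=\min(1,e^{akt})$ and
$\langle f,g\rangle=\Re\int\bar fg\,dx$. We write $f=\cO(\vartheta)$ if
$\|\partial_x^lf\|_\infty+k^{1/2}\|\partial_x^lf\|_2\le C_l\vartheta$
for every $l\ge0$. These bounds multiply under products. For example,
$\phi_j=\cO(k)$, while $m_j$, $n_j$ and $b_j:=\partial_x\psi_j/\psi_j$
are $\cO(k^2)$. A product of such factors from different solitons gains
a further factor $e^{-ak|t|}$.

\subsection{Wave packets at the impurity}\label{sec:packets}
Let $Y(x,p)=e^{ipx}\tilde Y(x,p)$ be the Jost solution of
$HY=\frac12p^2Y$, defined by
\[
\tilde Y(x,p)=1+\int_x^\infty\frac{e^{2ip(y-x)}-1}{ip}\,V(y)\tilde Y(y,p)\,dy .
\]
For $|\Im p|\le1/4$, the fraction is bounded by
$2e^{(y-x)/2}\min(y-x,|p|^{-1})$. Iteration shows that $\tilde Y$ is
analytic in $p$, that $\tilde Y-1$ and $\tilde Y_x$ are $O(e^{-2x})$ for
$x\ge0$, and that $\tilde Y(0,p)\to1$ as $|p|\to\infty$. The scattering
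state incident from the left is
\[
e(x,p)=\tc(p)Y(x,p)\quad(x\ge0),\qquad
e(x,p)=Y(-x,-p)+\rc(p)Y(-x,p)\quad(x\le0).
\]
Matching at the origin gives
\[
\tc(p)-\rc(p)=\frac{Y(0,-p)}{Y(0,p)},\qquad
\tc(p)+\rc(p)=-\frac{Y_x(0,-p)}{Y_x(0,p)} .
\]
Both ratios are meromorphic, have modulus one on the real axis, and tend
to $1$ at infinity in the strip. This proves the relations stated for
$\tc=\tc(v)$ and $\rc=\rc(v)$. It also shows that $\tc(p)$ and $\rc(p)$
are analytic and bounded, with bounded derivatives, in a narrower strip.
There
\[
e(x,p)=\one_{x<0}\big[e^{ipx}+\rc(p)e^{-ipx}\big]+\one_{x>0}\,\tc(p)e^{ipx}
+e_{\rm loc}(x,p),
\]
where $|\partial_x^le_{\rm loc}|\le C_l(1+|p|)^le^{-|x|}$ for $x\ne0$.
For $l\ge2$ this bound follows from the differential equation.

Define $(W_1f)(x)=\frac1{2\pi}\int e(x,p)\hat f(p)\,dp$, so that
$HW_1f=W_1(-\frac12f_{xx})$. Consider a packet
$f=S(k_1(x-y))e^{iv_1x}$, where $S$ is $\sech$, $\sech'$ or $\sech^3$.
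Then
\[
W_1f=\frac1{2\pi}\int e(x,v_1+k_1\xi)\,\hat S(\xi)\,e^{-ik_1\xi y}\,d\xi,
\]
and $\hat S$ is analytic and exponentially decaying in
$|\Im\xi|\le1/2$. In each term of $e$ we shift the contour to
$\Im\xi=\pm1/2$, choosing the sign that gives decay. The terms
containing $e^{\pm ipx}$ are then $O(e^{-k_1|x\mp y|/2})$, and the local
term is $O(e^{-|x|-k_1|y|/2})$. Moreover, $\tc(p)-\tc$ and $\rc(p)-\rc$
are $O(k(1+|\xi|))$. Consequently
\begin{subequations}\label{packet}
\begin{align}
&W_1f=\one_{x<0}[f(x)+\rc f(-x)]+\one_{x>0}\,\tc f(x)
+O\Big(k\sum_\pm e^{-k_1|x\pm y|/2}+e^{-|x|}\Big),\label{packetA}\\
&W_1f-f=O\big(e^{-k_1(|x|+|y|)/2}\big)\qquad\text{if }y\le0 .
\end{align}
\end{subequations}
The same remainder bounds hold for all $x$ derivatives on each
half-line. Let $W_2$ be $W_1$ conjugated by the reflection $x\to-x$. It
obeys the mirror estimates for packets belonging to the second soliton.

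\subsection{The approximate solution}
We take
\begin{equation}\label{ansatz}
\Phi=W_1\phi_1+W_2\phi_2,\qquad \Psi=\psi_1\psi_2e^{h},\qquad
h=-\tfrac12e^{-2|x|}*g,
\end{equation}
where $g=|\Phi|^2-|\phi_1|^2-|\phi_2|^2$. The real function $h$ solves
$\frac12h_{xx}-2h=g$. It is the static response of the background to the
interference fringes.

Estimate~\eqref{p2} follows from~\eqref{packetA}. By~\eqref{packet},
$\Phi-\phi_1-\phi_2=\cO(k\mathfrak e)$. The operator
$L=\partial_t+iv^2/2$ commutes with $W_j$ and maps $\phi_j$ to a sum of
packets of the above type with amplitudes $O(k^2)$. Hence
$L(\Phi-\phi_1-\phi_2)=\cO(k^2\mathfrak e)$. Since
$\partial_t(\bar f_1f_2)=\overline{Lf_1}f_2+\bar f_1Lf_2$, we obtain
\begin{equation}\label{gh}
g,\ h=\cO(k^2\mathfrak e),\qquad g_t,\ h_t=\cO(k^3\mathfrak e),
\end{equation}
which contains~\eqref{p3}. It also gives
\[
N:=|\Psi|^2+|\Phi|^2-1=n_1+n_2+g+2h+\cO(k^4\mathfrak e).
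\]
Define the residuals by $i\Psi_t=-\frac12\Psi_{xx}+(N+R_1)\Psi$ and
$i\Phi_t=H\Phi+N\Phi+R_2$. The equations of the free solitons give
\begin{align*}
&R_1=n_1+n_2+b_1b_2+ih_t+\tfrac12h_{xx}+\tfrac12h_x^2+(b_1+b_2)h_x-N
=ih_t+\cO(k^4\mathfrak e),\\
&R_2=\sum_j(W_j-1)(n_j\phi_j)+\big[n_1\phi_1+n_2\phi_2-N\Phi\big].
\end{align*}
By~\eqref{packet} and~\eqref{gh}, both are $\cO(k^3\mathfrak e)$. In
particular, $\|R_{1,2}\|_{H^1}\lesssim k^{5/2}\mathfrak e$.

\subsection{The error estimate}\label{sec:error}
We first recall why the solution exists. The pair
$(\psi-\psi|_{t=-T},\phi)$ solves a Schr\"odinger system whose
nonlinearity is locally Lipschitz on every $H^l$, $l\ge1$. Conservation
of $\|\phi\|_2$ and of the energy
\[
\mathcal H=\int\left(\tfrac12|\psi_x|^2+\tfrac12|\phi_x|^2+V|\phi|^2
+\tfrac12n^2\right)dx
\]
bounds $\|\psi_x\|_2$, $\|n\|_2$ and $\|\phi\|_{H^1}$, and hence
$\|\psi\|_\infty$. The $L^2$ norm of the pair then grows at most
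linearly, so the solution is global and smooth. By Gronwall's
inequality its $L^2$ norm with weight $|x|$ stays finite, so $m$ is
integrable.

A direct energy estimate lets errors grow at a rate $Ck$. This may
exceed the rate $ak$ at which the residuals decay into the past, and it
would then give no bound uniform in $T$. We lower the rate with a
localized energy-momentum functional of the kind used by Martel and
Merle~\cite{MM} for multi-solitons; see also~\cite{Rialland} for the
Zakharov system. The comparison of error growth with the decay of
soliton tails is also used in~\cite{HMZ,Cote}.

\paragraph{Equations for the error.}
Write $\psi=\Psi\chi$ and $\phi=\Phi+w$, and set
\[
\eta=|\chi|^2-1,\qquad \nu=\eta+2\Re(\bar\Phi w),\qquad
X=\|\chi_x\|_2+\|\nu\|_2+\|w\|_{H^1}.
\]
At $t=-T$ we have $\chi=e^{-h}$ and $w=\phi_1+\phi_2-\Phi$, so
$X(-T)\lesssim k^{1/2}e^{-akT}$. We work on the maximal interval starting
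at $-T$ on which $X\le k^{5/4}$. There Sobolev's inequality gives
$\|\eta\|_{H^1}+\|\nu\|_{H^1}\lesssim X$.

Let $\rho=|\Psi|^2$ and $U=u_1+u_2$. The functions $\rho-1$, $\rho_t$
and $U$ are $\cO(k^2)$. The exact equations are
\begin{equation}\label{err}
i(\chi_t+U\chi_x)=-\frac{(\rho\chi_x)_x}{2\rho}+(\nu+g_1)\chi,\qquad
iw_t=Hw+\nu\Phi+g_2,
\end{equation}
where $g_1=n-N-\nu-R_1$ and $g_2=nw+(n-N-\nu)\Phi-R_2$. Since
$n-N-\nu=(\rho-1)\eta+|w|^2$,
\[
\|g_1\|_{H^1}+\|g_2\|_{H^1}\lesssim\varrho:=k^{5/4}X+k^{5/2}\mathfrak e .
\]
Put $\chi_x/\chi=z_0+iu_0$ and $j_0=(1+\eta)u_0$, so that
$\eta_x=2(1+\eta)z_0$. Equations~\eqref{err} imply
\begin{subequations}\label{errhydro}
\begin{align}
&\eta_t=-\partial_xj_0+f_1,\qquad
\partial_tu_0=\partial_x\left[\tfrac12\partial_xz_0
+\tfrac12(z_0^2-u_0^2)-\nu+f_2\right],\label{eh1}\\
&\nu_t=-\partial_xj_0+2\Re(\bar\Phi_tw)+2\Im(\bar\Phi Hw)+f_3,
\end{align}
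\end{subequations}
with $\|f_{1,2,3}\|_2\lesssim\varrho$.

\paragraph{Energy.}
Integration by parts in~\eqref{err} and~\eqref{errhydro} gives, up to
errors $O(\varrho X)$,
\begin{align*}
&\frac{d}{dt}\,\frac12\int\rho|\chi_x|^2=-\int\nu_xj_0,\qquad
\frac{d}{dt}\langle w,Hw\rangle=-2\int\nu\Im(\bar\Phi Hw),\\
&\frac{d}{dt}\,\frac12\int\nu^2=\int\nu_xj_0+2\int\nu\Im(\bar\Phi Hw)
+2\langle\nu\Phi_t,w\rangle .
\end{align*}
In the first identity the second-order term drops out exactly because of
the weight $\rho$, and the transport term is $O(k^2X^2)$. The sum
$\mathcal E$ of these three quantities therefore satisfies
\begin{equation}\label{energy}
\mathcal E'=2\langle\nu\Phi_t,w\rangle+O(\varrho X).
\end{equation}

\paragraph{Localized momentum and mass.}
Let $\beta_0$ be smooth, odd and nondecreasing, equal to $0$ on
$[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. For $t\le-1/k$ and a
constant $0<\lambda<1$, define
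\[
\beta=v\,\beta_0\Big(\frac{x}{vt}\Big),\qquad
\gamma=\frac{\beta^2}{2}+\lambda^2+\|V\|_\infty\Big(1-\frac{\beta^2}{v^2}\Big).
\]
Thus $\beta=v$ near the first soliton and $\beta=-v$ near the second.
The derivatives of $\beta$ and $\gamma$, and the function $\beta V'$,
are $O(1/|t|)$. From~\eqref{eh1} we obtain the local identity
\begin{equation}\label{mom}
\partial_t(\eta u_0)+\partial_x\left[(\tfrac12+\eta)u_0^2
+(\tfrac32+\eta)z_0^2-\tfrac12(\eta z_0)_x\right]
=-\eta\nu_x+u_0f_1+\eta\,\partial_xf_2 .
\end{equation}
For $w$, the momentum density $\Im(\bar ww_x)$ has the usual flux
$|w_x|^2-\frac14(|w|^2)_{xx}$. Hence, up to errors $O(X^2/|t|+\varrho
X)$,
\begin{align*}
&\frac{d}{dt}\int\beta\eta u_0=\int\beta\nu\eta_x,\qquad
\frac{d}{dt}\int\beta\Im(\bar ww_x)=2\int\beta\nu\Re(\bar\Phi w_x),\\
&\frac{d}{dt}\int\gamma|w|^2=2\langle-i\gamma\nu\Phi,w\rangle .
\end{align*}
Now $\eta_x+2\Re(\bar\Phi w_x)=\nu_x-2\Re(\bar\Phi_xw)$, and
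$\int\beta\nu\nu_x=O(X^2/|t|)$. So the functional
\[
F=\mathcal E-\int\beta\left[\eta u_0+\Im(\bar ww_x)\right]+\int\gamma|w|^2
\]
satisfies
\begin{equation}\label{Fdot}
F'=2\big\langle\nu(\Phi_t+\beta\Phi_x-i\gamma\Phi),w\big\rangle
+O(X^2/|t|+\varrho X).
\end{equation}

\paragraph{The approach.}
The terms of $F$ other than
$\int(\frac12\rho|\chi_x|^2+\frac12\nu^2-\beta\eta u_0)$ add up to
\[
\int\left[\tfrac12|(-i\partial_x-\beta)w|^2
+(V+\gamma-\tfrac12\beta^2)|w|^2\right].
\]
For small $k$ we have $V+\gamma-\beta^2/2\ge\lambda^2/2$, because
$\beta=0$ on $|x|\le v|t|/4$ and $V$ is exponentially small elsewhere.
Since $|\beta|\le v<1$ and $\|\eta-\nu\|_2\lesssim kX$, the remaining
terms are at least
$\frac{1-v}2(\|\chi_x\|_2^2+\|\nu\|_2^2)-CkX^2$. This is where the
subsonic speed is used. For $k$ small in terms of $\lambda$, it follows
that
\begin{equation}\label{coerc}
\|\nu\|_2^2+\lambda^2X^2\lesssim F\lesssim X^2,
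\end{equation}
with constants independent of $\lambda$.

On $x\le vt/2$ we have $\beta=v$ and $\gamma=v^2/2+\lambda^2$, and
$(\partial_t+v\partial_x-iv^2/2)\phi_1=O(k^2)$. Elsewhere $\phi_1$ and
its first derivatives are $O(ke^{akt})$. The mirror statements hold for
$\phi_2$. Also, $\Phi-\phi_1-\phi_2$ and its first derivatives are
$O(ke^{akt})$ everywhere. As $ke^{akt}\lesssim1/|t|$,
\[
\|\Phi_t+\beta\Phi_x-i\gamma\Phi\|_\infty\lesssim\lambda^2k+k^2+1/|t| .
\]
By~\eqref{coerc}, $\|\nu\|_2\|w\|_2\lesssim F/\lambda$, so~\eqref{Fdot}
gives
\[
F'\le\left[C\lambda k+C_\lambda\big(k^{5/4}+1/|t|\big)\right]F
+C_\lambda k^{5/2}e^{akt}F^{1/2},
\]
where $C$ does not depend on $\lambda$. Fix $\lambda$ small and then
$K\ge1$ large. For small $k$ and $t\le-K/k$, the square bracket is then
at most $ak$. Gronwall's inequality for $F^{1/2}$ yields
\begin{equation}\label{approach}
X(t)\lesssim k^{1/2}e^{-akT/2}e^{akt/2}+k^{3/2}e^{akt}
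\lesssim k^{3/2}e^{akt/2}\qquad(t\le-K/k),
\end{equation}
since $e^{-akT/2}\le k$ by~\eqref{regime}.

\paragraph{The collision.}
For $t\ge-K/k$ we use $F=\mathcal E+(1+\|V\|_\infty)\|w\|_2^2$ instead,
which is comparable to $X^2$. Since $\Phi$ and $\Phi_t$ are $O(k)$,
Eqs.~\eqref{err} and~\eqref{energy} give $F'\lesssim kF+k^{5/2}F^{1/2}$.
Together with~\eqref{approach}, this shows that $X\lesssim
k^{3/2}\Gamma(t)$ for a suitable $C_0$. For $t\le t_*$ the bound is
$O(k^{11/8})$, which is smaller than $k^{5/4}$ for small $k$. By
continuity, the maximal interval contains $[-T,t_*]$. Finally,
$u-u_1-u_2=u_0$ and $m-m_1-m_2=\rho\eta+\cO(k^2\mathfrak e)$. This
proves~\eqref{p1} and completes the proof of the proposition.

\subsection{Persistence of the bright output}\label{sec:long}
Let $V\ge0$ and $t\ge t_*$. We use an almost monotone functional, in the
spirit of~\cite{MMT,BGS}. The conserved quantities $\mathcal H$ and
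$\|\phi\|_2^2$ are $O(k)$. Hence $\|m\|_{H^1}\lesssim k^{1/2}$, and
\eqref{hydro} holds for all time. Let $J=\Im(\bar\phi\phi_x)$. The
computation leading to~\eqref{mom}, applied to $\psi$ and added to the
momentum law for $\phi$, gives
$\partial_t(mu+J)+\partial_x\Pi=-V'|\phi|^2$, where
\[
\Pi=(\tfrac12+m)u^2+(\tfrac32+m)z^2+\tfrac12n^2+|\phi_x|^2
-\tfrac12(mz)_x-\tfrac14(|\phi|^2)_{xx}.
\]
We now choose new weights, which are functions of $y=x/t$. Let
$\beta(y)$ be smooth, odd and nondecreasing, equal to $0$ on $[0,v/8]$
and to $v$ on $[v/4,\infty)$. Let
$\gamma(y)=v^2/2-\int_{|y|}^\infty\xi\beta'(\xi)d\xi$. Then
$\gamma'=y\beta'$ and $\gamma-\beta^2/2\ge\frac v4(v-|\beta|)$. Define
\[
\mathcal G=\mathcal H-\int\beta\,(mu+J)+\int\gamma|\phi|^2+C_1k^3,\qquad
Z^2=\|(-i\partial_x-\beta)\phi\|_2^2+\int_{|y|\le v/8}|\phi|^2dx .
\]
Since $|\partial_x|\phi||\le|(-i\partial_x-\beta)\phi|$, the
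Gagliardo-Nirenberg inequality gives $\|\phi\|_4^4\lesssim k^{3/2}Z$.
Writing $m=n-|\phi|^2$ and completing squares, with $|\beta|\le v<1$, we
find $\mathcal G\ge C^{-1}Z^2-C\|\phi\|_4^4+C_1k^3$. Thus
$Z^2\lesssim\mathcal G$ if $C_1$ is large enough.

The conservation laws give
\[
\mathcal G'=-\frac1t\int\beta'(y)\Big[|(-i\partial_x-y)\phi|^2
+(\tfrac12+m)u^2+(\tfrac32+m)z^2+\tfrac12n^2-ymu\Big]dx+O(k/t^2).
\]
The error contains the last two terms of $\Pi$ and the term with $\beta
V'$. On the support of $\beta'$ we have $|y|\le1/4$. Using
$m=n-|\phi|^2$ again, we see that the bracket is at least $-|\phi|^4$
there. Therefore
\begin{equation}\label{Gdot}
\mathcal G'\lesssim k^{3/2}\mathcal G^{1/2}/t+k/t^2 .
\end{equation}

At $t=t_*$, the proposition gives $\|\psi_x\|_2+\|n\|_2\lesssim
k^{11/8}$, and $\phi-\Phi_0$ is $O(k)$ in $H^1$ on each half-line. The
$L^2$ norms of $\Phi_0$ and its derivative on $0<|y|\le v/4$ are
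$O(k^{1/2+a\kappa})$. Outside this region $\gamma=\beta^2/2$, $V$ is
exponentially small, and $(-i\partial_x-\beta)\Phi_0$ has $L^2$ norm
$O(k^{3/2}+k^{1/2+a\kappa})$. Hence $\mathcal G(t_*)\lesssim
k^{1+2\delta}$. Integrating~\eqref{Gdot}, we obtain
\[
Z^2\lesssim\mathcal G\lesssim k^{1+2\delta}+k^3\ln^2t\lesssim k^{1+2\delta}
\qquad\text{for }t_*\le t\le\exp(k^{-\delta}).
\]
The quantity $\int\zeta_0(8x/(vt))|\phi|^2dx$ differs from
$\int_{-\infty}^0|\phi|^2dx$ by $O(Z^2)$. Its time derivative involves
only the region $|y|\le v/8$, where $\beta=0$, and is therefore
$O(Z^2/t)$. Its total change over the stated interval is
$O(k^{1+\delta})$. Thus $E_B^-(t)=E_B^-(t_*)+O(k^\delta)$, which
completes the proof of the theorem.

\end{document}
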